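# A short proof of the asymptotic stability of moving kinks, without modulation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopylova and Komech proved that, for a class of relativistic Ginzburg–Landau equations on the line, a solution starting near a moving kink is the sum of a kink, a free Klein–Gordon wave, and a remainder of energy norm $O(|T|^{-1/2})$. We give a short, self-contained proof under weaker hypotheses. It consists of one kernel bound, one contraction in the rest frame of the final kink, and Brouwer's theorem in the plane to select that kink.

## 1. Introduction

We consider real solutions of
$$\psi_{TT}-\psi_{XX}+U'(\psi)=0,\qquad (T,X)\in\mathbb R^2. \tag{1}$$
Capital letters denote laboratory coordinates. We reserve $(t,x)$ for the rest frame of a kink. The first hypothesis is:

**(U1)** $U$ is smooth, and for some $a,m>0$ we have $U>0$ on $(-a,a)$ and
$$U(\psi)=\tfrac{m^2}{2}(\psi\mp a)^2+O(|\psi\mp a|^{12}),\qquad \psi\to\pm a .$$

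Let $s$ be the kink, an increasing solution of $s''=U'(s)$ with $s(\pm\infty)=\pm a$. The moving kinks are
$$K_{q,v}(T,X)=s\big(\gamma(X-vT-q)\big),\qquad |v|<1,\quad \gamma=(1-v^2)^{-1/2}.$$
The operator $H=-\partial_x^2+U''(s)$ has the ground state $\varphi=s'$, with eigenvalue $0$. The second hypothesis is:

**(U2)** $0$ is the only eigenvalue of $H$, and $Hg=m^2g$ has no nonzero bounded solution.

Write $\vec\psi=(\psi,\psi_T)$, $E=H^1(\mathbb R)\oplus L^2(\mathbb R)$ and $\langle X\rangle=(1+|X|^2)^{1/2}$. Let $W_0(T)$ be the free Klein–Gordon group of mass $m$ on $E$.

**Theorem.** *Assume (U1) and (U2). Let $\beta>2$, $q_0\in\mathbb R$ and $|v_0|<1$. If*
$$\varepsilon:=\big\|\langle X\rangle^\beta\big(\vec\psi(0)-\vec K_{q_0,v_0}(0)\big)\big\|_E$$
*is small enough, then the solution of (1) is global. Moreover, there are $\Phi_\pm\in E$ and $(q_\pm,v_\pm)=(q_0,v_0)+O(\varepsilon)$ such that*
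$$\big\|\vec\psi(T)-\vec K_{q_\pm,v_\pm}(T)-W_0(T)\Phi_\pm\big\|_E\le C\varepsilon|T|^{-1/2},\qquad \pm T\ge1 .$$

### Previous results

This conclusion is the main theorem of Kopylova and Komech [1]. Their hypotheses are stronger. They take the exponent $14$ in (U1), and they require $\inf U>-\infty$, $\beta>5/2$, and smallness of the perturbation in $W^{2,1}\oplus W^{1,1}$ as well. Their spectral condition implies (U2), because a nonzero bounded solution of $Hg=m^2g$ is either an eigenfunction or a resonance in their sense. Admissible potentials are constructed in [2].

The proof in [1] follows the scheme of Buslaev and Perelman [3]; see also the survey [4]. It uses symplectic projection onto the manifold of kinks, modulation equations, freezing of a non-autonomous matrix operator, a comparison of projections at different times, a virial estimate and a majorant argument. It also imports orbital stability [5] and a weighted energy decay theorem for the non-selfadjoint linearization at a moving kink [6, 7].

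Later work addresses different statements.

- The virial method [8, 9] treats unweighted perturbations of moving kinks. It needs a repulsivity condition and gives local convergence, without scattering or a rate.
- The dispersive results [10, 11] allow much less flat potentials, but apply to kinks under odd perturbations.
- Chen and Lührmann [12] treat the moving sine-Gordon kink, using modulation and a distorted Fourier theory for the matrix operator. They describe [1] as the only full asymptotic stability result outside symmetry for a general class of models.

I know of no proof of the theorem of [1] other than the original one.

### What is new

The main contribution is a proof that needs none of the ingredients of [1] listed above. The weaker hypotheses are a by-product.

We linearize once, at an exact kink and in its rest frame, so only the scalar selfadjoint operator $H$ appears. Three observations make this work.

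1. A time cutoff turns the Cauchy data into a source term. Our bounds on this source are stable under Lorentz transformations, so the motion of the kink causes no difficulty.
2. Write the perturbation of the final kink as $b(t)\varphi+r$. We will have $b=O(t^{-1})$ and, locally, $r=O(t^{-3/2})$. The terms $b^2$ and $br$ in the equation for $\ddot b$ look too large to be integrated twice. By translation invariance, the first vanishes and the second can be integrated by parts. This replaces modulation theory.
3. The whole nonlinearity is controlled by pointwise bounds on the perturbation. These follow from elementary bounds on the Bessel function $J_0$.

The sharp $L^\infty$ decay that appears as an intermediate step in [1] is neither needed nor claimed.

We use only textbook facts: local existence and finite propagation speed for wave equations, the free Klein–Gordon kernel, the facts on Jost solutions stated in Section 3, and the fixed point theorems of Banach and Brouwer.

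Several devices are borrowed. Writing the perturbed kernel as an average of free kernels follows [13, 14]. Iteration in weighted sup norms goes back to John [15]. Fixed point schemes around a limiting soliton, with modulation, appear in [16]. Allowing a jump and then removing it by a choice of parameters is the idea of Lin's method [17].

## 2. Notation

By scaling and translation we take $m=1$ and $q_0=0$. By time reversal it suffices to treat $T\to+\infty$. Implicit constants depend only on $U$, $\beta$ and $v_0$.

We write $z=(t,x)$, $\Box=\partial_t^2-\partial_x^2$, and $(\cdot,\cdot)$ for the inner product of $L^2_x$. Let $P$ be the orthogonal projection onto $\varphi^\perp$, and let $V=U''(s)-1$.

From $s'=\sqrt{2U(s)}$ we get $|s(x)\mp a|\lesssim e^{-|x|}$ for $\pm x\ge0$. Hence $V$ and all derivatives of $s$ are $O(e^{-|x|})$. Differentiating $Hs'=0$ gives
$$Hs''=-U'''(s)\varphi^2,\qquad\text{and so}\qquad \int U'''(s)\varphi^3\,dx=-(s'',H\varphi)=0. \tag{2}$$

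The function $s(x)+u(t,x)$ solves (1) exactly when $Lu=N(u)$, where
$$L=\partial_t^2+H=\Box+1+V,\qquad N(u)=U'(s)+U''(s)u-U'(s+u).$$
By (U1), $|U'''(s+u)|\lesssim e^{-|x|}+|u|^9$ for bounded $u$. Thus, when $M=|u|+|\tilde u|$ is bounded, Taylor's formula gives
$$|N(u)-N(\tilde u)|\lesssim\big(e^{-|x|}M+M^{10}\big)|u-\tilde u|, \tag{3}$$
$$N(u)-N(\tilde u)=-\tfrac12U'''(s)(u+\tilde u)(u-\tilde u)+O\big(M^2|u-\tilde u|\big). \tag{4}$$

## 3. The kernel bound

The retarded fundamental solution of $\Box+1$ is
$$G_0(t,x)=\tfrac12J_0\big(\sqrt{t^2-x^2}\big)\mathbf 1_{|x|<t}.$$
For $t>0$, its Fourier transform in $x$ is $\sin(t\langle k\rangle)/\langle k\rangle$. Since $|J_0(\sigma)|+|J_0'(\sigma)|\lesssim\langle\sigma\rangle^{-1/2}$, we have
$$|G_0|\lesssim\min\big(1,|t^2-x^2|^{-1/4}\big),\qquad\text{and}\quad |\partial_xG_0|\lesssim|x|\,t^{-3/2}\ \text{ if } |x|\le t/2. \tag{5}$$

We recall some standard facts, valid whenever $\langle x\rangle V\in L^1$; see [18] or [14, §§2–3]. The Jost solutions of $Hg=(1+k^2)g$ are $e^{\pm ikx}h_\pm(x,k)$, where
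$$h_+(x,k)=1+\int_x^\infty\frac{e^{2ik(y-x)}-1}{2ik}\,V(y)h_+(y,k)\,dy \tag{6}$$
and $h_-$ solves the mirror-image equation. Their Wronskian is $D(k)=2ik-\int Vh_+\,dx$. It does not vanish for real $k\ne0$, and it vanishes at $0$ only if $Hg=g$ has a nonzero bounded solution.

The continuous spectrum of $H$ is $[1,\infty)$ and is purely absolutely continuous. By (U2), $P$ is the projection onto it. For bounded, compactly supported $\phi$, Stone's formula says that $\phi(H)P$ has the kernel
$$\frac1{2\pi}\int_{\mathbb R}\phi(1+k^2)\,e^{ik|x-y|}A(k)\,dk,\qquad A(k)=\frac{2ik}{D(k)}\,h_+(\max(x,y),k)\,h_-(\min(x,y),k). \tag{7}$$

**Lemma 1.** *For $t>0$, the operator $\frac{\sin(t\sqrt H)}{\sqrt H}P$ has a kernel $G$ with*
$$|G(t,x,y)|\lesssim e^{|x|/4}\min\big(1,\langle y\rangle/\langle t\rangle\big)^{3/2}.$$

*Proof.* Put $x_\pm=\max(\pm x,0)$. For $|\operatorname{Im}k|\le1/12$ and $y\ge x$, the fraction in (6) is $O(\langle k\rangle^{-1}e^{(y-x)/5})$, and $y-x\le|y|+x_-$. So the Volterra equation for $e^{-x_-/5}h_+$ has a kernel of size $O(\langle k\rangle^{-1}e^{2|y|/5}|V(y)|)$, which is integrable in $y$. The same holds for $e^{-x_+/5}h_-$. Iteration shows that $h_\pm$ are analytic in the strip, with
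$$|h_\pm(x,k)-1|\lesssim\langle k\rangle^{-1}e^{x_\mp/5}.$$
By Cauchy's estimates, each $k$-derivative obeys the same bound for real $k$.

It follows that $D-2ik$ and its derivatives are bounded on $\mathbb R$. By (U2), $D$ has no real zero, so $|D|\gtrsim\langle k\rangle$. Also $(\max(x,y))_-\le x_-$ and $(\min(x,y))_+\le x_+$. Therefore, uniformly in $y$,
$$A(0)=0,\qquad |\partial_k^j(A-1)|\lesssim\langle k\rangle^{-1}e^{|x|/5}\quad(0\le j\le3).$$
By Plancherel and Cauchy–Schwarz, we can write $A(k)=1+\int e^{ik\rho}\mu(\rho)\,d\rho$, where $\mu=\mu_{x,y}$ satisfies
$$\int\langle\rho\rangle^2|\mu|\,d\rho\lesssim e^{|x|/5},\qquad \int\mu\,d\rho=-1 .$$

Apply (7) to $\phi(\sigma)=\sigma^{-1/2}\sin(t\sqrt\sigma)\,\mathbf 1_{[1,n]}(\sigma)$ and let $n\to\infty$. The term $1$ in $A$ gives the free propagator, and the integral containing $A-1$ converges absolutely. With $d=|x-y|$, we obtain
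$$G=G_0(t,d)+\int G_0(t,d+\rho)\mu(\rho)\,d\rho=\int\big[G_0(t,d+\rho)-G_0(t,d)\big]\mu(\rho)\,d\rho .$$

The bracket is bounded. If $t\ge2(1+d+|\rho|)$, it is $O(|\rho|(d+|\rho|)t^{-3/2})$ by (5). Otherwise $\langle t\rangle\lesssim\langle d\rangle\langle\rho\rangle$. In both cases it is
$$O\big(\langle\rho\rangle^2\min(1,\langle d\rangle/\langle t\rangle)^{3/2}\big).$$
Integrate against $|\mu|$ and use $\langle d\rangle\lesssim\langle x\rangle\langle y\rangle$. ∎

## 4. A contraction around the static kink

### The space of sources

Fix $\theta\in(|v_0|,1)$ and let $\Omega=\{t\ge-\theta|x|\}$. This set contains the forward light cone of each of its points. It meets every backward light cone in a bounded set.

For functions on $\mathbb R^2$, define
$$\|F\|_{\rm near}=\|\langle t\rangle^2e^{|x|/2}F\|_{L^\infty},\qquad \|F\|_{\rm far}=\|\langle z\rangle^{3/2}F\|_{L^1\cap L^2},$$
$$\|F\|_*=\inf_{F=F_1+F_2}\big(\|F_1\|_{\rm near}+\|F_2\|_{\rm far}\big).$$
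Checking the two summands separately gives
$$\|F\|_{L^1_tL^2_x}+\|\langle z\rangle F\|_{L^2}+\sup_{R\ge0}\,\langle R\rangle\iint_{|t|\ge R}|F|\,dx\,dt\lesssim\|F\|_*. \tag{8}$$

Put $\alpha(t)=(F(t),\varphi)/(\varphi,\varphi)$. Let $Y$ be the space of functions $F$ that vanish outside $\Omega$ and satisfy
$$\|F\|_Y:=\|F\|_*+\sup_{\pm}\,\sup_{\pm t>0}\,\langle t\rangle^2\Big|\int_t^{\pm\infty}\alpha(\tau)\,d\tau\Big|<\infty .$$
By (8), each of these integrals is continuous for $\|\cdot\|_*$. Hence $Y$ is a Banach space.

### The solution operator

For $F\in Y$, define
$$SF=b(t)\varphi(x)+r(t,x),\qquad r(t)=\int_{-\infty}^t\frac{\sin((t-\tau)\sqrt H)}{\sqrt H}\,PF(\tau)\,d\tau .$$
Here, on each of the half-lines $t>0$ and $t<0$, the function $b$ is the solution of $\ddot b=\alpha$ that tends to zero at infinity. By the definition of $Y$,
$$|\dot b|\le\langle t\rangle^{-2}\|F\|_Y,\qquad |b|\lesssim\langle t\rangle^{-1}\|F\|_Y. \tag{9}$$
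Both $b$ and $\dot b$ may jump at $t=0$. The jumps define a bounded linear map
$$\lambda:Y\to\mathbb R^2,\qquad \lambda(F)=\big(b(0^-)-b(0^+),\ \dot b(0^-)-\dot b(0^+)\big).$$

Since $F\in L^1_tL^2_x$, the pair $(r,r_t)$ is continuous with values in $E$ and tends to $0$ as $t\to-\infty$. Moreover $Lr=PF$. Consequently,
$$L(SF)=F\ \text{ on }\mathbb R^2\qquad\text{if }\lambda(F)=0. \tag{10}$$

For $t<0$, the support condition gives $|\alpha(t)|\lesssim e^{-|t|}\|F(t)\|_{L^2}$. So for $t<0$, the function $SF$ equals the retarded solution
$$\int_{-\infty}^t\frac{\sin((t-\tau)\sqrt H)}{\sqrt H}\,F(\tau)\,d\tau .$$
Since $\Omega\supset\{t\ge0\}$, finite propagation speed shows that $SF$ vanishes outside $\Omega$ for every $F\in Y$.

Set
$$\Xi=\langle t-x\rangle\langle t+x\rangle,\qquad w=\Xi^{-0.24},$$
and note that $\langle z\rangle\lesssim\Xi\lesssim\langle z\rangle^2$.

**Lemma 2.** *Let $\|F\|_Y\le1$, and put $\ell(t)=(r(t),U'''(s)\varphi^2)$. Then:*

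*(a) $|r|\lesssim\langle t\rangle^{-3/2}e^{|x|/4}$, and hence $|SF|\lesssim\langle t\rangle^{-1}e^{|x|/4}$.*

*(b) $|SF|\lesssim w$.*

*(c) $\big|\int_t^{\pm\infty}\ell\,d\tau\big|\lesssim\langle t\rangle^{-1}$ for $\pm t>0$.*

*Proof.* (a) Split $F$ into its near and far parts and apply Lemma 1. For the near part, use
$$\int\langle t-\tau\rangle^{-3/2}\langle\tau\rangle^{-2}\,d\tau\lesssim\langle t\rangle^{-3/2}.$$
For the far part, use its weighted $L^1$ bound and the inequality
$$\min\big(1,\langle y\rangle/\langle t-\tau\rangle\big)\lesssim\langle(\tau,y)\rangle/\langle t\rangle .$$
This inequality follows by distinguishing $|\tau|\le|t|/2$ from $|\tau|>|t|/2$. The bound on $SF$ then follows from (9).

(b) By (9), $|b\varphi|\lesssim\langle z\rangle^{-1}\lesssim w$. Next,
$$(\Box+1)r=g:=F-\alpha\varphi-Vr .$$
By (8) and (a), $\|\langle z\rangle^{0.98}g\|_{L^2}\lesssim1$. In particular $g\in L^1_tL^2_x$, so Duhamel's formula from $-\infty$ gives $r=G_0*g$. We apply Cauchy–Schwarz and (5), and integrate in the null coordinates $t\pm x$:
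$$|r(z)|^2\lesssim\int_{\mathbb R^2}G_0(z-z')^2\,\Xi(z')^{-0.98}\,dz'\lesssim\prod_{\pm}\int_{\mathbb R}\frac{d\xi}{|t\pm x-\xi|^{1/2}\langle\xi\rangle^{0.98}}\lesssim\Xi(z)^{-0.48}.$$

(c) Let $c(t)=(r(t),s'')$ and $e(t)=(F(t),s'')$. Pair $Lr=PF$ with $s''$. Since $s''\perp\varphi$, identity (2) gives
$$\ddot c=\ell+e.$$
By (a), $|c|+|\ell|\lesssim\langle t\rangle^{-3/2}$. By (8), $\int_{|t|\ge R}|e|\,dt\lesssim\langle R\rangle^{-1}$. Therefore
$$|\dot c(t)|\le|c(t+1)-c(t)|+\int_t^{t+1}|\ddot c|\,d\tau\lesssim\langle t\rangle^{-1}.$$
It follows that $\int_t^{\pm\infty}\ell\,d\tau=-\dot c(t)-\int_t^{\pm\infty}e\,d\tau=O(\langle t\rangle^{-1})$. ∎

### The nonlinear estimate

**Lemma 3.** *If $\|F\|_Y,\|\tilde F\|_Y\le\delta\le1$, then*
$$\|N(SF)-N(S\tilde F)\|_Y\lesssim\delta\,\|F-\tilde F\|_Y .$$

*Proof.* Let $Q=N(SF)-N(S\tilde F)$ and $\nu=\delta\|F-\tilde F\|_Y$. The function $Q$ vanishes outside $\Omega$. By (3) and Lemma 2(a),(b),
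$$|Q|\lesssim\nu\big(\langle t\rangle^{-2}e^{-|x|/2}+w^{11}\big). \tag{11}$$
Since $\langle z\rangle^{3/2}w^{11}\lesssim\Xi^{-1.14}\in L^1\cap L^2(\mathbb R^2)$, we get $\|Q\|_*\lesssim\nu$.

It remains to show that $\int_t^{\pm\infty}(Q,\varphi)\,d\tau=O(\nu\langle t\rangle^{-2})$ for $\pm t>0$. By Lemma 2(a), the error term in (4) contributes at most
$$C\nu\langle t\rangle^{-3}\int e^{3|x|/4}\varphi\,dx\lesssim\nu\langle t\rangle^{-3}$$
to $(Q,\varphi)$, which is sufficient.

The main term in (4) is bilinear in $S(F+\tilde F)$ and $S(F-\tilde F)$. So consider $u_i=SF_i=b_i\varphi+r_i$ with $\|F_i\|_Y\le1$, for $i=1,2$. By (2), the coefficient of $b_1b_2$ vanishes, and
$$(U'''(s)u_1u_2,\varphi)=b_1\ell_2+b_2\ell_1+(U'''(s)r_1r_2,\varphi).$$
The last term is $O(\langle t\rangle^{-3})$ by Lemma 2(a). For the first term, put $I(t)=\int_t^{\pm\infty}\ell_2\,d\tau$ and integrate by parts. By (9) and Lemma 2(c),
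$$\int_t^{\pm\infty}b_1\ell_2\,d\tau=b_1(t)I(t)+\int_t^{\pm\infty}\dot b_1I\,d\tau=O(\langle t\rangle^{-2}).$$
The second term is symmetric. ∎

Since $N(0)=0$, the contraction principle gives the following.

**Corollary 4.** *For every sufficiently small $f\in Y$, the equation*
$$F=f+N(SF)$$
*has a solution $F\in Y$ that depends continuously on $f$ and satisfies $\|F-f\|_Y\lesssim\|f\|_Y^2$.*

## 5. Choosing the final kink

**Step 1: the solution up to time one.** Let $K^0=K_{0,v_0}$, and let $[0,T_*)$ be the maximal interval of existence of $\psi$ in the class $\vec\psi-\vec K^0\in C([0,T_*);E)$.

As long as $d^0=\psi-K^0$ is bounded, it satisfies $(\Box+1)d^0=O(|d^0|)$. The energy inequality therefore shows that $T_*=\infty$ if $\psi$ is bounded on $[0,T_*)\times\mathbb R$.

Now use the energy inequality with the weight $\omega=\min(\langle X\rangle,n)^{2\beta}$, which satisfies $|\omega'|\le2\beta\omega$, and let $n\to\infty$. By Gronwall's inequality and $H^1\subset L^\infty$, for small $\varepsilon$ we get $T_*>1$ and
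$$\|d^0(T)\|_{L^\infty}+\|\langle X\rangle^\beta\vec d^{\,0}(T)\|_E\lesssim\varepsilon,\qquad0\le T\le1. \tag{12}$$

**Step 2: trial kinks.** Let $(q,v)$ be close to $(0,v_0)$, with $|v|<\theta$. Define rest coordinates $(t,x)$ by
$$T=\gamma(t+vx),\qquad X=q+\gamma(x+vt).$$
This change of variables preserves $\Box$ and Lebesgue measure. With $\gamma_0=(1-v_0^2)^{-1/2}$, we have
$$K_{q,v}=s(x),\qquad K^0=s\Big(p_0+p_1t+\sqrt{1+p_1^2}\;x\Big),$$
where
$$p=(p_0,p_1)=\big(\gamma_0q,\ \gamma_0\gamma(v-v_0)\big).$$
The map $(q,v)\mapsto p$ is a local diffeomorphism taking $(0,v_0)$ to $0$. We use the small vector $p$ as the parameter.

The half-plane $\{T\ge0\}$ lies in $\Omega$. On the strip $\Sigma=\{0\le T\le1\}$ we have $|t|\le|x|+1$ and $\langle z\rangle\simeq\langle x\rangle\simeq\langle X\rangle$. Taylor's formula gives
$$K^0-K_{q,v}=\kappa_p+O\big(|p|^2e^{-|x|/2}\big)\ \text{ on }\Sigma,\qquad \kappa_p:=(p_0+p_1t)\varphi(x), \tag{13}$$
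with the same error bound for first derivatives. Note that $L\kappa_p=0$.

If $f$ vanishes outside $\Sigma$, then
$$\|f\|_Y\lesssim\|f\|_{\rm far}\lesssim\|\langle X\rangle^\beta f\|_{L^2(\Sigma)}. \tag{14}$$
The first inequality holds because $\varphi\lesssim e^{-|t|}$ where $|t|\le|x|+1$. The second follows from Cauchy–Schwarz and $\beta>2$.

**Step 3: the data as a source.** Fix a smooth cutoff $\chi=\chi(T)$ equal to $0$ for $T\le1/3$ and to $1$ for $T\ge2/3$. Let $d_p=\psi-K_{q,v}$, and extend $\chi d_p$ by zero to $T<0$. Since $Ld_p=N(d_p)$,
$$L(\chi d_p)=f_p+N(\chi d_p)\qquad\text{for }T<T_*, \tag{15}$$
where
$$f_p=\chi''d_p+2\chi'\partial_Td_p+\chi N(d_p)-N(\chi d_p).$$
The source $f_p$ vanishes outside $\Sigma$, and we regard it as a function of $(t,x)\in\mathbb R^2$.

The last two terms of $f_p$ are $O(d_p^2)$. Also $d_p=d^0+(K^0-K_{q,v})$ and $L(\chi\kappa_p)=\chi''\kappa_p+2\chi'\partial_T\kappa_p$. Hence (12)–(14) give
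$$\|f_p-L(\chi\kappa_p)\|_Y\lesssim\varepsilon+|p|^2,\qquad\|L(\chi\kappa_p)\|_Y\lesssim|p|. \tag{16}$$

The map $p\mapsto f_p\in Y$ is continuous. Indeed, in laboratory coordinates it is continuous for the last norm in (14), by dominated convergence. Composition with invertible affine maps is strongly continuous for $\|\cdot\|_{\rm far}$. Finally, the first inequality in (14) holds for all functions supported in the fixed set $\Omega\cap\{|t|\le|x|+1\}$.

**Step 4: removing the jump.** Corollary 4 provides solutions of $F_p=f_p+N(SF_p)$ that are continuous in $p$. By (16),
$$\|F_p-L(\chi\kappa_p)\|_Y\lesssim\varepsilon+|p|^2 .$$

We claim that $\lambda(L(\chi\kappa_p))=p$. Put $B(t)=(\chi\kappa_p,\varphi)/(\varphi,\varphi)$. This function is smooth, and since $H\varphi=0$, the source $L(\chi\kappa_p)$ has $\alpha=\ddot B$. On $\{|x|\le|t|-1\}$ we have $\chi=\mathbf 1_{t>0}$. So the function
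$$B(t)-\mathbf 1_{t>0}\,(p_0+p_1t)$$
tends to zero as $t\to\pm\infty$. It is therefore the function $b$ associated with this source, and the claim follows.

We conclude that
$$|p-\lambda(F_p)|\le C_1(\varepsilon+|p|^2)$$
for some constant $C_1$. For small $\varepsilon$, the continuous map $p\mapsto p-\lambda(F_p)$ sends the disc $|p|\le2C_1\varepsilon$ into itself. Brouwer's theorem gives a point $p$ with
$$\lambda(F_p)=0,\qquad|p|+\|F_p\|_Y\lesssim\varepsilon .$$
Fix this $p$, and let $(q_+,v_+)$ be the corresponding parameters.

**Step 5: identification.** Put $u=SF_p=b\varphi+r$. By (10), $Lu=f_p+N(u)$ on $\mathbb R^2$. By (15), $\chi d_p$ solves the same equation for $T<T_*$.

Both functions are continuous and vanish outside $\Omega$, and $\Omega$ meets each backward light cone in a bounded set. So both have zero Cauchy data on a sufficiently early cross-section of any such cone. Local uniqueness for semilinear wave equations (d'Alembert's formula and Gronwall's inequality) gives $u=\chi d_p$ for $T<T_*$.

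By Lemma 2(b), $u$ is bounded. Step 1 then gives $T_*=\infty$, and
$$\psi=K_{q_+,v_+}+u\qquad\text{for }T\ge1 .$$

## 6. Scattering

Since the jumps vanish, $b\in C^1(\mathbb R)$. Put $\bar b(t)=\int_t^{t+1}b\,d\tau$. By (9),
$$|\bar b|\lesssim\varepsilon\langle t\rangle^{-1},\qquad|b-\bar b|+|\bar b'|+|\bar b''|\lesssim\varepsilon\langle t\rangle^{-2}.$$
Let $\zeta=\bar b\varphi$ and $\eta=u-\zeta$. For $T\ge1$,
$$(\Box+1)\eta=R:=N(u)-\bar b''\varphi-V\big(r+(b-\bar b)\varphi\big).$$
We use Lemma 2(a), estimate (11) with $\tilde F=0$, and $w^{11}\lesssim\langle z\rangle^{-5/2}$. Together with the bounds on $\bar b$, they give
$$|R|\lesssim\varepsilon\langle z\rangle^{-3/2}\langle x\rangle^{-1},\qquad|\zeta|+|\nabla_{t,x}\zeta|\lesssim\varepsilon\langle z\rangle^{-1}\langle x\rangle^{-1}.$$

On a line of constant $T\ge1$ we have $\langle z\rangle\gtrsim T$ and $dx=\gamma\,dX$. In laboratory coordinates, therefore,
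$$\|R(T)\|_{L^2_X}\lesssim\varepsilon T^{-3/2},\qquad\|\vec\zeta(T)\|_E\lesssim\varepsilon T^{-1}.$$
The group $W_0$ is unitary on $E$, so
$$\Phi_+=W_0(-1)\vec\eta(1)+\int_1^\infty W_0(-T')\big(0,R(T')\big)\,dT'$$
belongs to $E$. By Duhamel's formula,
$$\vec\psi(T)-\vec K_{q_+,v_+}(T)-W_0(T)\Phi_+=\vec\zeta(T)-\int_T^\infty W_0(T-T')\big(0,R(T')\big)\,dT' .$$
The right side has $E$-norm $O(\varepsilon T^{-1/2})$. This proves the Theorem. ∎
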